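\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\al{\alpha}
\newcommand\ze{\zeta}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ep{\varepsilon}
\newcommand\pa{\partial}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\Ham{\mathrm{Ham}}
\newcommand\per{\mathrm{per}}
\newcommand\ev{\mathrm{ev}}
\newcommand\Xham{\mathfrak X_{\mathrm{ham}}}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\CP{\mathbb{CP}}

\begin{document}

\title{The integrable central extensions of the Poisson Lie algebra}
\author{Claude}
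\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the periods of a 2-cocycle on the Poisson Lie algebra of a compact
symplectic manifold $M^{2n}$ are characteristic numbers of Hamiltonian bundles
over $S^3$. This characterizes the integrable classes. If $M$ is prequantizable,
they include the full lattice $(n+1)!\,H^1(M,\Z)$, the factor being optimal for
$n\ge2$, and the Hamiltonian group has a universal central extension. We compute
the integrable classes explicitly for every compact symplectic 4-manifold. In each
dimension $2n\ge 6$, we find manifolds that are not prequantizable and whose
Hamiltonian Lie algebra has nontrivial central extensions, none of them integrable.
\end{abstract}

\section{Introduction}

A central extension of the Lie algebra of an infinite dimensional Lie group $G$
need not come from an extension of $G$. The main obstruction is the period
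homomorphism, which integrates the defining cocycle over 2-spheres in $G$
\cite{N02}.

We study this obstruction for a compact, connected symplectic manifold $(M,\om)$
of dimension $2n$. The continuous second cohomology of its Poisson Lie algebra is
$H^2(C^\infty(M),\R)\simeq H^1(M,\R)$, see \cite{JV16}. If $[\om]$ is integral,
with prequantum bundle $\pi\colon(P,\theta)\to M$, then $C^\infty(M)$ is the Lie
algebra of the quantomorphism group $\Diff(P,\theta)_0$. Let
$\Lambda\subseteq H^1(M,\R)$ be the group of classes that integrate to central
extensions of $\Diff(P,\theta)_0$ by $S^1=\R/\Z$.

Janssens and Vizman \cite{JV18} posed the problem of determining $\Lambda$. They
constructed a lattice $\Lambda_0\subseteq\Lambda$, proportional to
$\pi_!H^2(P,\R)_\Z$, which spans the kernel of the cup product with $[\om]$. It has
full rank for surfaces, but is zero for K\"ahler manifolds of higher dimension.
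Related extensions were obtained from differential characters by Diez, Janssens,
Neeb and Vizman \cite{DJNV}. Janssens and Kristel \cite{JK} used bundle gerbes to
construct the universal central extension of $\Ham(M,\om)$ when $M$ is a surface.
To our knowledge, the problem has remained open in dimension $\ge4$.

Our starting point is a formula for the periods. An element
$\si\in\pi_2(\Ham(M,\om))$ defines a bundle $M_\si\to S^3$ with fiber $M$, and every
class $x$ of degree 1 or 2 on $M$ has a unique extension $\tilde x$ to $M_\si$. We
prove in Theorem~\ref{main} that
\[
\Lambda=\Big\{a\in H^1(M,\R)\,;\ \int_{M_\si}\tilde a\,\tilde\om^{n+1}\in(n+1)!\,\Z
\ \text{ for all }\si\Big\}.
\]
Consequently, every prequantizable $M$ satisfies
\[
\Lambda\supseteq(n+1)!\,H^1(M,\Z)+\mathrm{Span}_\R\Lambda_0\,.
\]
So the integrable classes always span $H^2(C^\infty(M),\R)$, and they need not form
a discrete group. The inclusion is an equality for the product of $\CP^{n-1}$ with
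a surface.

The same formula describes the classes that integrate to $\Ham(M,\om)$, and in this
form it holds for arbitrary $[\om]$. We show that $\Lambda=H^1(M,\R)$ if $M$ has no
holomorphic spheres of positive Chern number. This covers nilmanifolds and K\"ahler
manifolds with nef canonical class. In dimension four the answer is complete
(Theorem~\ref{four}):
\[
\Lambda=\frac{6}{\la^3}\,H^1(M,\Z)
\]
if $M$ is a blow-up of an irrational ruled surface with fibers of area $\la$, unless
the base is a torus and a section class of square $-1$ has nonpositive area. In all
other cases $\Lambda=H^1(M,\R)$. In higher dimensions we do not evaluate the
characteristic numbers for every $M$.

It follows that $\Ham(M,\om)$ has a universal central extension whenever $M$ is
prequantizable or of dimension $\le4$ (Theorem~\ref{universal}). In every dimension
$2n\ge6$, by contrast, there are irrational examples with $H^1(M,\R)\neq0$ and
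$\Lambda=\{0\}$ (Theorem~\ref{nonint}).

It was suggested in \cite{JV18} that $\Lambda$ is an analogue of the integral level
condition for affine Kac--Moody algebras. Our examples of nonzero periods come from
loop groups inside $\Ham(M,\om)$, on which the cocycle restricts to the Kac--Moody
cocycle.

\section{The period homomorphism}

Throughout, $(M,\om)$ is a closed, connected symplectic manifold of dimension $2n$,
and $i_{X_f}\om=-df$. Cohomology is real unless stated otherwise, and cup products
are written by juxtaposition.

\subsection{Roger cocycles}

For a closed 1-form $\al$, the \emph{Roger cocycle} on $C^\infty(M)$ is
\begin{equation}\label{roger}
\psi_\al(f,g)=\int_Mf\,\al(X_g)\,\frac{\om^n}{n!}
=-\int_M\al\wedge f\,dg\wedge\frac{\om^{n-1}}{(n-1)!}\,.
\end{equation}
It descends to the Lie algebra $\Xham(M)$ of the Fr\'echet Lie group $\Ham(M,\om)$.
By \cite{JV16}, the map $[\al]\mapsto[\psi_\al]$ identifies $H^1(M,\R)$ with the
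continuous second cohomology of both Lie algebras. Moreover $\Xham(M)$ is perfect,
and the $\psi_\al$ assemble to its universal central extension, with kernel
$H_1(M,\R)$.

Let $G$ be a connected Lie group, and $\psi$ a continuous 2-cocycle on its Lie
algebra $\mathfrak g$ with values in a finite dimensional space $\mathfrak z$.
Integrating the corresponding left invariant 2-form over spheres gives the
\emph{period homomorphism} $\pi_2(G)\to\mathfrak z$. It depends only on $[\psi]$.

\begin{Theorem}{\rm\cite[Thm.\ 7.12, Prop.\ 5.11]{N02}}\label{neeb}
Let $\Gamma\subseteq\mathfrak z$ be a discrete subgroup. If $\psi$ integrates to a
central extension of $G$ by $\mathfrak z/\Gamma$, then its periods lie in $\Gamma$,
and the connecting map $\pi_2(G)\to\pi_1(\mathfrak z/\Gamma)=\Gamma$ is the period
homomorphism up to sign. Conversely, such an extension exists if the periods lie in
$\Gamma$ and $\mathfrak g$ is perfect.
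\end{Theorem}

The second obstruction in \cite{N02} takes values in
$H^1(\mathfrak g,\mathfrak z)$, which vanishes for perfect $\mathfrak g$. We write
\[
\per\colon\pi_2(\Ham(M,\om))\to H_1(M,\R)
\]
for the period homomorphism of the universal extension, and $\Pi$ for its image.
Thus $\langle[\al],\per(\si)\rangle$ is the period of $\psi_\al$ on $\si$.

\subsection{Hamiltonian bundles over the 3-sphere}

Let $\si\colon S^2\to\Ham(M,\om)$ be a smooth based map, and put
$\phi(x,m)=\si(x)(m)$. Write $S^3=D_+\cup D_-$, with $S^2$ the oriented boundary of
$D_-$. Gluing $(x,m)\in\pa D_+\times M$ to $(x,\phi(x,m))\in\pa D_-\times M$ yields
the bundle $M_\si\to S^3$.

\begin{Lemma}\label{extend}
\begin{enumerate}
\item[(a)] For some $k>0$, the bundle $M_{k\si}$ has a section.
\item[(b)] Every real or integral class $x$ of degree $1$ or $2$ on $M$ extends
uniquely to a real or integral class $\tilde x$ on $M_\si$.
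\item[(c)] If $a\in H^1(M)$ and $x,y\in H^2(M)$ satisfy $ax=ay$, then
$\tilde a\tilde x=\tilde a\tilde y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The obstruction to a section is the class $\ev(\si)\in\pi_2(M)$ of an orbit. It is
torsion, by an argument that goes back to Gottlieb. Lift $\phi$ to a map
$S^2\times M'\to M'$, where $M'$ is the universal cover. A class $x\in H^2(M')$
pulls back to $x+cs$, where $s$ generates $H^2(S^2,\Z)$ and $c=x(\ev(\si))$. If $N$
is minimal with $x^N=0$, then $Nc\,s\,x^{N-1}=0$, so $c=0$. Hence $\ev(\si)$ is
torsion in $H_2(M',\Z)=\pi_2(M)$. This proves (a).

Part (b) follows from the Wang sequence
\[
H^{j-3}(M)\to H^j(M_\si)\to H^j(M)\to H^{j-2}(M),
\]
whose last map for $j=2$ is evaluation on $\ev(\si)$. For (c), the same sequence
shows that $\tilde a(\tilde x-\tilde y)$ is pulled back from $H^3(S^3)$. By (a),
there is a map $S^3\to M_\si$ of nonzero degree over the base. It pulls $\tilde a$
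back to zero, so $\tilde a(\tilde x-\tilde y)=0$.
\end{proof}

We denote the extension of $[\om]$ by $\tilde\om$. This is the coupling class of
\cite{GLS}. The next theorem is a variant, twisted by a class of degree one, of the
relation between powers of the coupling class and Reznikov's Lie algebra cocycles
\cite{Re97}, \cite[\S3.3]{KM05}.

\begin{Theorem}\label{period}
For all $a\in H^1(M,\R)$ and $\si\in\pi_2(\Ham(M,\om))$,
\[
\langle a,\per(\si)\rangle=\frac1{(n+1)!}\int_{M_\si}\tilde a\,\tilde\om^{n+1}.
\]
\end{Theorem}

\begin{proof}
In oriented local coordinates $(x,y)$ on $S^2$, write
$\si^{-1}d\si=X_f\,dx+X_g\,dy$, where $f$ and $g$ have mean zero on $M$. Then
$h=f\,dx+g\,dy$ is a globally defined 1-form on $S^2\times M$. We claim that
\begin{equation}\label{mc}
\phi^*\om=\om+dh\,.
\end{equation}
Both sides agree on pairs of vectors tangent to $M$. For $v\in TM$, both give
$-df(v)$ on $(\pa_x,v)$ and $-dg(v)$ on $(\pa_y,v)$. Their difference is therefore
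\[
\big(\om(X_f,X_g)-\pa_xg+\pa_yf\big)\,dx\wedge dy\,.
\]
This form is closed, so its coefficient is constant on $M$. The coefficient also has
mean zero, and \eqref{mc} follows.

Let $\rho$ be a radial function on $D_+$, equal to $0$ near the center and to $1$
near the boundary, and put $\eta=\rho h$. By \eqref{mc}, the forms $\om+d\eta$ on
$D_+\times M$ and $\om$ on $D_-\times M$ glue to a closed form $\Om$ representing
$\tilde\om$. Let $a=[\al]$, and represent $\tilde a$ by a closed form equal to $\al$
on $D_+\times M$. The form $\Om^{n+1}$ vanishes over $D_-$, and over $D_+$ it is the
differential of $\sum_{j\ge1}\binom{n+1}{j}\eta\wedge(d\eta)^{j-1}\wedge\om^{n+1-j}$.
Stokes' theorem gives
\[
\int_{M_\si}\tilde a\,\tilde\om^{n+1}
=\sum_{j\ge1}\binom{n+1}{j}\int_{S^2\times M}\al\wedge h\wedge(dh)^{j-1}\wedge\om^{n+1-j}.
\]
The term $j=1$ vanishes since $\al\wedge\om^n=0$. The terms $j\ge3$ vanish since
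every summand of $h$ and $dh$ contains $dx$ or $dy$. Finally,
$h\wedge dh=dx\wedge dy\wedge(g\,df-f\,dg)$, so by \eqref{roger} the term $j=2$ is
\[
\binom{n+1}2\,2\,(n-1)!\int_{S^2}\psi_\al(f,g)\,dx\wedge dy
=(n+1)!\,\langle a,\per(\si)\rangle\,.\qedhere
\]
\end{proof}

\begin{Corollary}\label{bound}
Suppose that $a[\om]=\la\,a\xi$, with $\la\in\R$ and $\xi\in H^2(M,\Z)$. Then
\[
\langle a,\per(\si)\rangle=\frac{\la^{n+1}}{(n+1)!}\int_{M_\si}\tilde a\,\tilde\xi^{n+1}
\ \in\ \frac{\la^{n+1}}{(n+1)!}\,\langle a,H_1(M,\Z)\rangle\,.
\]
\end{Corollary}

\begin{proof}
The equality follows by repeated use of Lemma~\ref{extend}(c). The class
$\tilde\xi^{n+1}$ is Poincar\'e dual to an element of $H_1(M_\si,\Z)=H_1(M,\Z)$.
\end{proof}

\section{The quantomorphism group}

We now characterize the integrable classes, and use loop groups to show that the
resulting lattice is optimal.

\subsection{The integrable classes in $H^2(C^\infty(M),\R)$}

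\begin{Theorem}\label{main}
For $a=[\al]\in H^1(M,\R)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_{M_\si}\tilde a\,\tilde\om^{n+1}\in(n+1)!\,\Z$ for all
$\si\in\pi_2(\Ham(M,\om))$.
\item[(ii)] $\psi_\al$ integrates to a central $S^1$-extension of $\Ham(M,\om)$.
\end{enumerate}
If $(P,\theta)$ is a prequantum bundle over $M$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\psi_\al$ integrates to a central $S^1$-extension of
$\Diff(P,\theta)_0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorems~\ref{neeb} and~\ref{period} show that (i) and (ii) are equivalent, and (ii)
implies (iii) by pullback. The covering $\widetilde{\Ham}(M,\om)\to\Ham(M,\om)$ lifts
to a homomorphism into $\Diff(P,\theta)_0$, see \cite[\S6]{JV18}. So (iii) implies
that $\psi_\al$ integrates to $\widetilde{\Ham}(M,\om)$. Coverings induce
isomorphisms on $\pi_2$, and (i) follows.
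\end{proof}

For arbitrary $[\om]$, we let $\Lambda$ be the group of classes satisfying (i) and
(ii). Thus $\Lambda=\{a\,;\,\langle a,\Pi\rangle\subseteq\Z\}$. We write
$H_1(M,\R)_\Z$ for the image of $H_1(M,\Z)$ in $H_1(M,\R)$.

\begin{Corollary}\label{lattice}
If $M$ is prequantizable, then $\Pi\subseteq\frac1{(n+1)!}H_1(M,\R)_\Z$, and
\[
\Lambda\supseteq(n+1)!\,H^1(M,\Z)+\{a\in H^1(M,\R)\,;\,a[\om]=0\}\,.
\]
\end{Corollary}

\begin{proof}
Apply Corollary~\ref{bound} with $\la=1$ and with $\la=0$.
\end{proof}

By the Gysin sequence, the second summand is the real span of the lattice
$\Lambda_0$ of \cite{JV18}.

\subsection{Loop groups}

Let $(N,\om_N)$ be a closed, simply connected symplectic manifold of dimension
$2n-2$, with a Hamiltonian action of $SU(2)$ and equivariant Hamiltonians $H_\xi$.
Put
\[
\ka(\xi,\eta)=\int_NH_\xi H_\eta\,\frac{\om_N^{n-1}}{(n-1)!}\,,\qquad
c_N=\tfrac12\ka(h,h),\qquad h=\mathrm{diag}(2\pi i,-2\pi i)\,.
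\]
Let $A=(0,\ep)\times\R/\Z$ be an annulus with area form $dp\wedge d\vartheta$.

\begin{Proposition}\label{loops}
Suppose that $N\times A$ is symplectically embedded in $M$, and let
$\gamma\in H_1(M,\R)$ be the class of the circle $\R/\Z$. Then there is a sphere
$\si$ of Hamiltonian diffeomorphisms, supported in $N\times A$, with
$\per(\si)=c_N\gamma$.
\end{Proposition}

\begin{proof}
The connected group $C_c^\infty((0,\ep),SU(2))$ acts on $M$ by
\[
k\cdot(z,p,\vartheta)=\big(k(p)z,\ p,\ \vartheta+H_{k^{-1}k'(p)}(z)\big)
\]
on $N\times A$, and trivially elsewhere. The action is Hamiltonian, the Lie algebra
element $\xi$ having Hamiltonian $f_\xi=H_{\xi(p)}(z)$. Let $\si$ be the image of a
generator of the second homotopy group $\pi_3(SU(2))=\Z$ of this group. A class
$a\in H^1(M)$ has a representative $\al$ equal to
$\langle a,\gamma\rangle\,d\vartheta$ near the support of $\si$. There,
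\[
\psi_\al(f_\xi,f_\eta)=\langle a,\gamma\rangle\int_0^\ep\ka(\xi,\eta')\,dp\,.
\]
The integral is the Kac--Moody cocycle, whose period on the generator is
$\pm\frac12\ka(h,h)$ by \cite[\S4.4]{PS86}.
\end{proof}

For $S^2\times\Sigma$, the fact that such homotopy classes are rationally realized
by symplectomorphisms is due to McDuff \cite[Prop.\ 1.6]{Mc01}.

Let $\CP^m_\la$ be projective space with lines of area $\la$, and let $SU(2)$ act on
the first two coordinates. Then $H_h=\pm(x_0-x_1)$ on the moment simplex
$\{x_i\ge0,\ \sum x_i=\la\}$, so that
\begin{equation}\label{cn}
c_{\CP^m_\la}=\frac12\int(x_0-x_1)^2\,dx_1\cdots dx_m=\frac{\la^{m+2}}{(m+2)!}\,.
\end{equation}

\begin{Corollary}
Let $n\ge2$ and $M=\CP^{n-1}_1\times\Sigma$, where $\Sigma$ is a closed surface of
any area. Then $\Lambda=(n+1)!\,H^1(M,\Z)$. In particular, the factor $(n+1)!$ in
Corollary~\ref{lattice} is optimal.
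\end{Corollary}

\begin{proof}
Corollary~\ref{bound}, with $\xi$ the hyperplane class, gives
$\Pi\subseteq\frac1{(n+1)!}H_1(M,\R)_\Z$. Simple closed curves generate
$H_1(\Sigma,\Z)$, so Proposition~\ref{loops} and \eqref{cn} give equality.
\end{proof}

\section{Holomorphic spheres}

In the above example, $M$ is covered by holomorphic spheres of positive Chern number.
We show that nonzero periods always require spheres of this kind. The proof uses
Seidel's method of counting holomorphic sections \cite{Se97}. It is a one-parameter
analogue of vanishing results for bundles over $S^2$ by Schwarz \cite{Sc00} and
McDuff \cite{Mc00}.

\begin{Theorem}\label{vanish}
Let $J$ be an $\om$-tame almost complex structure, and $\al$ a closed 1-form whose
support meets no genus zero stable $J$-holomorphic map of positive Chern number. Then
all periods of $\psi_\al$ vanish.
\end{Theorem}

\subsection{Quantum products}

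We use the genus zero Gromov--Witten invariants of a closed symplectic manifold $X$,
see \cite{FO99}. They define an associative, graded commutative product with unit
$1$, for which the Poincar\'e pairing is invariant. The part of $x*y$ in class $B$ has
degree $\deg x+\deg y-2c_1(B)$. Besides the divisor axiom, we need two standard
properties of the virtual class.
\begin{enumerate}
\item[(G1)] A factor of degree one can be moved, with the usual sign, from one entry
of an invariant to another. Indeed, the domains are simply connected, so all
evaluation maps induce the same map on $H^1(X)$.
\item[(G2)] An invariant in class $B$ vanishes if one entry is represented by a form
whose support meets no stable map in class $B$. If the stable maps that do meet it
are regular embedded spheres, then the invariant is the ordinary count.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{vanish}]
Fix $\si$. Pull $M_\si$ back along a degree one map $S^2\times S^1\to S^3$ that sends
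$S^2\times U$ to the center of $D_+$, where $U$ is an open interval. Taking the
product with a second circle gives a bundle $X\to S^2\times\T^2$, trivialized on
\[
X_U=S^2\times U\times S^1\times M\,.
\]
Let $s\in H^2(X)$ and $t,r\in H^1(X)$ be the generators coming from $S^2$ and from the
first and second circle. Let $a$ and $w$ be the pullbacks of the extensions of
$[\al]$ and $[\om]$, and put $u=ra$. By Theorem~\ref{period}, we must show that
$\int_Xu\,w^{n+1}=0$.

The pullback of $\Om$ becomes symplectic after adding a large multiple of a product
area form on the base. It then tames an almost complex structure that makes the
projection holomorphic, and that is the product with $J$ on $X_U$. Genus zero stable
maps project to points of $\T^2$, so those meeting $X_U$ lie in $X_U$. The class $t$
has a representative supported in $X_U$, and $a$ has one equal to $\al$ on $X_U$.

\emph{Two identities.} Weight the class $B$ by $q^{w(B)}Q^{s(B)}$. We work modulo
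$Q^2$, over the Novikov field $R$ of series $\sum c_iq^{\la_i}$ with
$\la_i\to\infty$. Let $R_{\ge0}$ and $R_{>0}$ consist of the series with nonnegative
and positive exponents. The $Q^0$-part of $*$ is an associative product $\circ$. It
counts spheres in fibers, so it equals the cup product modulo $R_{>0}$. Define
$R$-linear operators $T$ and $T'$ from the two-point invariants by
\begin{align*}
\int_X(Tx)y&=\langle x,y\rangle:=\sum_{s(B)=1}\langle x,y\rangle_B\,q^{w(B)},\\
\int_X(T'x)y&=\langle x,y\rangle':=\sum_{s(B)=1}w(B)\,\langle x,y\rangle_B\,q^{w(B)}.
\end{align*}
The divisor axiom gives $s*x=sx+Q\,Tx$ and $w*x=w\circ x+Q\,T'x$. In particular
$T1=0$. The coefficients of $Q$ in $s*(w*x)=w*(s*x)$ and $s*(s*x)=(s*s)*x$ read
\[
T(w\circ x)-w\circ Tx=T'(sx)-sT'x,\qquad T(sx)+sTx=(Ts)\circ x\,.
\]
Let $x$ and $y$ be even. Pairing with $sy$ and using $s^2=0$, we find
\begin{align}
\langle w\circ x,sy\rangle-\langle x,s(w\circ y)\rangle&=\langle sx,sy\rangle',\label{id1}\\
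\langle sx,sy\rangle&=\langle s(x\circ y),s\rangle.\label{id2}
\end{align}
Put $\Phi(z)=\langle uz,s\rangle$, and let $w_k$ be the $k$-th $\circ$-power of $w$. By
(G1), multiplication by $u$ commutes with $\circ$ and $T$, so $Tu=0$. Summing
\eqref{id1} over $x=uw_k$, $y=w_{n-k}$ therefore yields
\begin{equation}\label{tele}
\Phi(w_{n+1})=\sum_{k=0}^n\langle suw_k,sw_{n-k}\rangle'.
\end{equation}
Applying $\pa=q\frac{d}{dq}$ to \eqref{id2}, with $ux$ in place of $x$, gives
\begin{equation}\label{der}
\langle sux,sy\rangle'=\pa\,\Phi\big(s(x\circ y)\big)
-\Phi\big(s(\pa x\circ y)\big)-\Phi\big(s(x\circ\pa y)\big).
\end{equation}

\emph{Constant terms.} Let $I=\{z\in H^*(X)\,;\,tuz=0\}$ and
\[
\cF^d=H^{\ge d}(X)\otimes R_{\ge0}+I\otimes R_{>0}\,.
\]
By (G1), $I\otimes R_{>0}$ is an ideal for $\circ$ in $H^*(X)\otimes R_{\ge0}$. The
part of $x\circ y$ in class $B$ has degree at least $\deg x+\deg y$ if $c_1(B)\le0$.
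If $c_1(B)>0$, then it lies in $I$, by (G2) and the hypothesis on $\al$. Hence
$\cF^d\circ\cF^e\subseteq\cF^{d+e}$. Also, $\pa$ preserves $\cF^d$.

We claim that for $z\in\cF^{2n+2}$, the series $\Phi(z)$ lies in $R_{\ge0}$ and has
constant term $\int_Xu\,z|_{q=0}$. Stable maps in $X_U$ with $s(B)=1$ have $w(B)\ge0$.
Equality holds only for the spheres $S^2\times\{\mathrm{pt}\}$, which are regular. By
(G2), we have $\langle x,s\rangle\in R_{\ge0}$ for $x\in tH^*(X)$, and
$\langle\mathrm{pt},s\rangle\in1+R_{>0}$. Since $\dim X=2n+4$, it remains to see that
$uI\subseteq tH^*(X)$. The restriction $H^*(M_\si)\to H^*(M)$ is onto, as Hamiltonian
bundles over spheres split cohomologically \cite[\S1.4]{LM03}. By Leray--Hirsch,
$H^*(X)$ is a free module over the exterior algebra on $t$ and $r$. Thus $tr(az)=0$
implies $r(az)\in tH^*(X)$, and the claim follows.

For $x=w_k$ and $y=w_{n-k}$, the three arguments of $\Phi$ in \eqref{der} lie in
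$\cF^{2n+2}$, and the last two vanish at $q=0$. So the right hand side of
\eqref{tele} has constant term zero. The constant term of the left hand side is
$\int_Xu\,w^{n+1}$.
\end{proof}

\subsection{Examples}

\begin{Corollary}\label{all}
We have $\Pi=\{0\}$ and $\Lambda=H^1(M,\R)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is a surface;
\item[(b)] $[\om]$ or $c_1$ vanishes on $\pi_2(M)$;
\item[(c)] $M$ is K\"ahler, with nef canonical class;
\item[(d)] $\dim M=4$, and $M$ is not a blow-up of a rational or ruled surface.
\end{enumerate}
\end{Corollary}

\begin{proof}
Case (a) is Corollary~\ref{bound} with $\la=0$. In cases (b) and (c) there are no
holomorphic spheres of positive Chern number.

In case (d), every connected embedded symplectic surface with $c_1\ge1$ is an
exceptional sphere \cite[Cor.\ 1.5]{MS96}. For generic $J$, all simple $J$-spheres
have $c_1\ge1$. A connected union of distinct simple $J$-curves can be perturbed and
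smoothed to a connected embedded symplectic surface in the same class \cite{Mc91}.
Hence each simple $J$-sphere has $c_1=1$ and square $-1$, and is embedded by the
adjunction formula. Two distinct ones cannot meet, as their union would have $c_1=2$.
So they form a finite disjoint union of spheres, and every class in $H^1(M)$ has a
representative that vanishes near it.
\end{proof}

For Thurston's nilmanifold, where $\Lambda_0$ has rank one, we thus find
$\Lambda=H^1(M,\R)\simeq\R^3$.

\section{Symplectic 4-manifolds}

We call $(M,\om)$ \emph{ruled of genus $g$} if it is the blow-up, at $k\ge0$ points, of
an $S^2$-bundle with symplectic fibers over a surface $\Sigma$ of genus $g$. Let $F$ be
the fiber class and $\la=\om(F)$. For $g=1$, a \emph{$(-1)$-section class} is a class
$S\in H_2(M,\Z)$ with $S\cdot F=1$ and $S\cdot S=c_1(S)=-1$.

\begin{Theorem}\label{four}
Let $\dim M=4$. Suppose that $M$ is ruled of genus $\ge2$, or that $M$ is ruled of
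genus $1$ and $\om(S)>0$ for all $(-1)$-section classes $S$. Then
\[
\Pi=\frac{\la^3}{6}\,H_1(M,\R)_\Z\,,\qquad\Lambda=\frac6{\la^3}\,H^1(M,\Z)\,.
\]
In all other cases, $\Pi=\{0\}$ and $\Lambda=H^1(M,\R)$.
\end{Theorem}

Both cases occur on the nontrivial $S^2$-bundle over the torus, where
$\om(S)=\mathrm{vol}(M)/\la-\la/2$. The effect of $(-1)$-tori on symplectomorphism
groups was studied earlier by Shevchishin and Smirnov \cite{SS}.

By Corollary~\ref{all}(d), and since rational surfaces have $H^1=0$, we may assume
that $M$ is ruled of genus $g\ge1$. We identify $H_2(M)$ with $H^2(M)$. As $b^+=1$, the
classes of positive square form two cones; let $\cP$ be the one containing $[\om]$.
Its closure $\overline\cP$ is self-dual, and $x\cdot y>0$ for $x\in\cP$ and
$0\ne y\in\overline\cP$.

\subsection{Taming forms}

To change the symplectic class in a family, we need a Nakai--Moishezon criterion. Let
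$\om_0$ be a symplectic form deformation equivalent to $\om$, and let $J$ be
$\om_0$-compatible. By a \emph{curve} we mean the image of a simple $J$-holomorphic map
from a closed, connected Riemann surface.

\begin{Proposition}\label{nakai}
A class $w\in\cP$ that is positive on all curves of negative square contains a
symplectic form taming $J$.
\end{Proposition}

For integrable $J$, criteria of this type are due to Buchdahl \cite{Bu99} and Lamari
\cite{La99}, and we follow their use of currents. Zhang \cite{Zh17} proved almost
complex versions by inflation, for instance on small blow-ups of $\CP^2$. The relation
between the tame and compatible cones, which we do not need, is treated in \cite{OA}.

A current is \emph{positive} if it has the form $T(\eta)=\int\eta(v,Jv)\,d\mu(v)$, for
a finite positive measure $\mu$ on the unit tangent bundle. For $V\subseteq M$, we
write $\mu(V)$ for the mass over $V$.

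\begin{Lemma}\label{current}
Let $T$ be a closed positive current and $C$ a curve. Then $1_CT$ is $c$ times the
current of integration over $C$, for some $c\ge0$. If $c=0$, then $[T]\cdot C\ge0$.
\end{Lemma}

\begin{proof}
We construct Thom forms of $C$ that are uniformly bounded below on complex lines. The
letter $\ka$ denotes constants independent of the width $\ep$.

\emph{A tubular map.} Let $u$ parametrize $C$. It has finitely many critical or
multiple points, and its tangent lines extend continuously over the critical points
\cite{Mc91}. For each critical point, choose coordinates $(z,y)\in\mathbb C^2$ near its
image, such that the maps $y\mapsto(z,y)$ are $J$-holomorphic and transverse to the
limiting tangent line, cf.\ \cite{Si94}, \cite[\S5]{Ta96}. Choose a complex line
subbundle $N\subseteq u^*TM$, transverse to the tangent lines, with a Hermitian metric
and connection. We require $\pa_y$ to be a parallel unit section of $N$ near the
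critical points.

Extend $u$ to a smooth map $\Psi$ from a thin disc bundle in $N$ to $M$, whose vertical
derivative along the zero section is the inclusion. We require that
$\Psi(x,\ze)=u(x)+(0,\ze)$ near the critical points. Off the critical fibers, $\Psi$ is
an orientation preserving local diffeomorphism. Its multiplicity is bounded, because
$z\circ u$ is a finite branched covering near a critical point.

Let $\ze$ be the fiber coordinate in one of finitely many fixed unitary frames. Viewed
as a function on $M$ through a local inverse of $\Psi$, it satisfies
\begin{equation}\label{dbar}
|d\ze|\le\ka,\qquad|\bar\pa_J\ze|\le\ka|\ze|\,.
\end{equation}
Away from the critical points, this holds by compactness, since $d\ze$ is complex
linear where $\ze=0$. Near them, $\ze=y-\varphi(z)$, where $y=\varphi(z)$ is a branch
of $C$ and $d\varphi$ is uniformly bounded. The form $d\ze$ has the same coefficients at
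$(z,y)$ as at $(z,\varphi(z))$, where it is complex linear. As $J$ is Lipschitz,
\eqref{dbar} follows.

\emph{Thom forms.} Let $\rho$ be smooth and nondecreasing on $[0,\infty)$, with
$\rho(r)=r^2/2-1$ for $r\le1$ and $\rho(r)=0$ for $r\ge2$. Write the connection as
$\nabla\ze=d\ze+2\pi i\ze\beta$. Then
\[
\tau=d\Big(\rho(|\ze|/\ep)\big(\tfrac1{2\pi}d\arg\ze+\beta\big)\Big)
=f_\ep\,\tfrac i2\,\nabla\ze\wedge\overline{\nabla\ze}+\rho(|\ze|/\ep)\,d\beta
\]
is a Thom form on $N$. Here $0\le f_\ep\le\ka\ep^{-2}$, and $f_\ep=1/(2\pi\ep^2)$ for
$|\ze|\le\ep$. Any complex 1-form $\eta$ satisfies
$\frac i2\eta\wedge\bar\eta\,(v,Jv)=|\eta^{1,0}(v)|^2-|\eta^{0,1}(v)|^2$. By
\eqref{dbar}, each local pushforward of $\tau$ therefore satisfies
\[
\tau(v,Jv)\ge\tfrac12f_\ep|d\ze(v)|^2-\ka\qquad\text{for }|v|=1\,.
\]
The closed current $\Psi_*\tau$ is homologous to $C$. It is a bounded form, given almost
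everywhere by the sum of the local pushforwards. We smooth it by averaging over
diffeomorphisms close to the identity. For fixed $\ep$, this changes the lower bounds
arbitrarily little.

We obtain smooth closed forms $\tau_\ep$ dual to $C$, supported in neighborhoods $U_\ep$
that shrink to $C$, with $\tau_\ep(v,Jv)\ge-\ka$ for $|v|=1$. If $V$ is a small
neighborhood of an embedded point of $C$, then moreover
\begin{equation}\label{strong}
\tau_\ep(v,Jv)\ge\frac{|d\ze(v)|^2}{4\pi\ep^2}-\ka\qquad\text{over }V\cap\{|\ze|\le\ep\}.
\end{equation}

\emph{Conclusion.} We have $[T]\cdot C=T(\tau_\ep)\ge-\ka\mu(U_\ep)$, so
$[T]\cdot C\ge0$ if $\mu(C)=0$. Since $T(\tau_\ep)$ is independent of $\ep$,
\eqref{strong} applied to $v$ and $Jv$ also gives
\[
\ep^{-2}\int_{V\cap\{|\ze|\le\ep\}}\big(|d\ze(v)|^2+|d\ze(Jv)|^2\big)\,d\mu\le\ka\,.
\]
Let $\chi_\ep=\chi(|\ze|/\ep)$, where $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. For
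a 1-form $\eta$ supported in $V$, the Cauchy--Schwarz inequality yields
\[
|T(\chi_\ep d\eta)|=|T(d\chi_\ep\wedge\eta)|
\le\ka\,\mu\big(V\cap\{0<|\ze|\le\ep\}\big)^{1/2}\longrightarrow0\,.
\]
So $1_CT$ is closed away from the finite singular set of $C$. By the constancy theorem,
it is a multiple of $C$ there. Finally, $T$ is a normal current of dimension two, so it
has no mass at points. See \cite[\S4.1]{Fe69} for both facts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nakai}]
Let $A\in\cP$ be integral. For large $N$, the class $NA$ has positive Seiberg--Witten
dimension, and $\om_0(-c_1-NA)<0$. The wall crossing formula \cite{LL95} shows that its
invariant in Taubes' chamber is $\pm(1+NA\cdot F)^g\neq0$. By \cite{Ta96}, $NA$ is then
a positive combination of classes of curves.

By Sullivan's duality theorem \cite[Thm.\ I.7]{Su76}, it suffices to show that $w$ is
positive on the compact convex set of closed positive currents with $T(\om_0)=1$. The
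minimum is attained at an extreme point $T$. Suppose that $T$ has mass on a curve $C$.
Then $T$ is a multiple of $C$, by Lemma~\ref{current} and extremality. We have $w(C)>0$,
by hypothesis if $C^2<0$, and because $0\neq C\in\overline\cP$ if $C^2\ge0$. Otherwise,
Lemma~\ref{current} shows that $[T]\cdot A\ge0$ for all integral $A\in\cP$. Then
$0\ne[T]\in\overline\cP$, and again $w(T)>0$.
\end{proof}

Taming is an open and convex condition. If the proposition applies to every fiber of a
smooth family $(J_b)_{b\in S^3}$, then a partition of unity on $S^3$ produces a smooth
family of taming symplectic forms in the class $w$.

We also note that $F\cdot C\ge0$ for every curve $C$. Indeed, $F$ is represented by a
genus zero stable map, see \cite{Mc90,We18}. If $C$ is not one of its components, then
positivity of intersections applies. If it is, then $C$ is a sphere, and its degree
$F\cdot C$ over $\Sigma$ is zero.

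\subsection{Ruled surfaces}

Let $E_1,\dots,E_k$ be the exceptional classes of the blow-up, and choose
$\xi\in H^2(M,\Z)$ with $\xi(F)=1$. The space $F^\perp$ is spanned by the spheres $F$ and
$E_i$, on which classes of degree one vanish. Hence
\begin{equation}\label{axi}
ax=x(F)\,a\xi\qquad\text{for all }a\in H^1(M),\ x\in H^2(M)\,.
\end{equation}
Corollary~\ref{bound} gives
\begin{equation}\label{ruledper}
\langle a,\per(\si)\rangle=\frac{\la^3}6\int_{M_\si}\tilde a\,\tilde\xi^3,
\qquad\text{so}\qquad\Pi\subseteq\frac{\la^3}6H_1(M,\R)_\Z\,.
\end{equation}
The integral depends only on the smooth bundle $M_\si$.

\begin{Proposition}\label{exist}
Suppose that $g\ge2$, or that $g=1$ and all $(-1)$-section classes have positive area.
Then the inclusion in \eqref{ruledper} is an equality.
\end{Proposition}

\begin{proof}
Let $\gamma\subset\Sigma$ be a simple closed curve. By shrinking the blow-ups and
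enlarging the base, deform $\om$ to a form $\om_0$ that is a product over an annulus
around $\gamma$. We may take the blow-ups to be small K\"ahler blow-ups in distinct fibers
away from this annulus. These fibers consist of $2k$ spheres, in the classes $E_i$ and
$F-E_i$. Proposition~\ref{loops}, \eqref{cn} and \eqref{ruledper}, applied to $\om_0$,
give a sphere $\si$ in $\Ham(M,\om_0)$, supported over the annulus, with
\begin{equation}\label{gam}
\int_{M_\si}\tilde a\,\tilde\xi^3=\langle a,\gamma\rangle\qquad\text{for all }a\,.
\end{equation}

Choose compatible almost complex structures $J_b$ on the fibers of $M_\si$, equal to the
complex structure along the $2k$ spheres, and generic elsewhere. By transversality in
3-parameter families \cite[Ch.\ 2]{We18}, every other $J_b$-curve $C$, of genus $g_C$,
satisfies $2(c_1(C)+g_C-1)+3\ge0$. Together with the adjunction inequality, this gives
\begin{equation}\label{generic}
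c_1(C)\ge-g_C,\qquad C^2\ge c_1(C)+2g_C-2\ge g_C-2\,.
\end{equation}

We claim that $\om(C)>0$ for every $J_b$-curve with $C^2<0$. This holds for the $2k$
spheres, as exceptional classes have positive area throughout a deformation. For any other
such $C$, put $p=C\cdot F$ and $m_i=C\cdot E_i$. Positivity of intersections gives
$0\le m_i\le p$. If $p=0$, then $C$ is a multiple of $F$, contradicting $C^2<0$. So $p\ge1$,
whence $g_C\ge g$. By \eqref{generic}, we must have $g_C=g=1$ and $c_1(C)=-1$.

Replacing $E_i$ by $F-E_i$ where necessary, we may assume $\om(E_i)\le\la/2$; the
inequalities $m_i\ge0$ persist. Put $B=\frac12(c_1+\sum E_i)$. Then $B\cdot F=1$ and
$B\cdot E_i=B^2=0$, so $B\in\overline\cP$ and $\om(B)>0$. The orthogonal complement of the
$E_i$ in $H_2(M,\Z)$ is unimodular, so it contains $B$ or $B-F/2$. Write
$C=pB+qF-\sum m_iE_i$. Then $c_1(C)=2q-\sum m_i=-1$, and
\[
\om(C)=p\,\om(B)-\frac\la2+\sum_im_i\Big(\frac\la2-\om(E_i)\Big).
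\]
If $B-F/2$ is integral, then it is a $(-1)$-section class, and $\om(C)\ge\om(B-F/2)>0$. If
$B$ is integral, then $q=C\cdot B\in\Z$, so some $m_i$ is at least $1$. In this case $B-E_i$
is a $(-1)$-section class, and $\om(C)\ge\om(B-E_i)>0$. This proves the claim.

By Proposition~\ref{nakai}, the fibers of $M_\si$ carry a smooth family of symplectic forms
in the class $[\om]$, taming the $J_b$. They are deformation equivalent to $\om_0$, hence to
$\om$. On a blow-up of a ruled surface, cohomologous and deformation equivalent forms are
isotopic \cite[Thm.\ 1.2]{Mc98}. By Moser's argument, $M_\si$ is thus a symplectic bundle
with fiber $(M,\om)$. Its clutching map is homotopic to a sphere $\si'$ in $\Ham(M,\om)$,
since the Hamiltonian and symplectomorphism groups have the same $\pi_2$. By
\eqref{ruledper} and \eqref{gam}, we have $\per(\si')=\frac{\la^3}6[\gamma]$.
\end{proof}

\subsection{The exceptional elliptic case}

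The following result completes the proof of Theorem~\ref{four}.

\begin{Proposition}
If $g=1$ and $\om(S)\le0$ for a $(-1)$-section class $S$, then $\Pi=\{0\}$.
\end{Proposition}

\begin{proof}
We show that $\int_{M_\si}\tilde a\tilde\xi^3=0$. By Lemma~\ref{extend}(a), we may assume
that $M_\si$ has a section. For $e\in H^2(M,\Z)$, twist the canonical fiberwise spin$^c$
structure by $\tilde e$. The Dirac operators, coupled to flat line bundles, have an index
bundle $D_e$ over $S^3\times\T$, where $\T=H^1(M,\R)/H^1(M,\Z)$ is a 2-torus. Its rank is
$\frac12(e^2+c_1(e))$, which equals $-1$ for $e=S$ and $e=-F$. From now on, $e$ is one of
these two classes.

As $b^+=1$, there are two chambers, with family Seiberg--Witten invariants
$SW^\pm(e)\in H^4(S^3\times\T)$. The wall crossing formula for families \cite{LL01,BK} states
that their difference is, up to sign, the Segre class $c_1(D_e)^2-c_2(D_e)$. We show that
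both invariants vanish.

Adding a small closed form to $\Om$, and using Lemma~\ref{extend}(b), we obtain fiberwise
symplectic forms $\om_b$ in a class $w$ with $w(S)<0$ and $w(-F)<0$. By Taubes' estimate
\cite{Ta95}, the equations for a class of negative area have no solutions once they are
perturbed by a large multiple of the symplectic form. The estimate is uniform over the
compact base, so $SW^+(e)=0$.

Choose $\om_b$-compatible structures $J_b$. Since $F$ is nonnegative on curves,
Proposition~\ref{nakai} gives a second family of forms taming the $J_b$, in the class $w+NF$,
for any $N>0$. It has the same canonical spin$^c$ structure and defines the same chamber. As
$(-c_1-e)\cdot F\le-2$, the class $-c_1-e$ has negative area for large $N$, so
$SW^+(-c_1-e)=0$. Charge conjugation turns this into $SW^-(e)=0$.

Since $H^2(S^3\times\T)=H^2(\T)$, we have $c_1(D_e)^2=0$. Wall crossing therefore gives
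$\mathrm{ch}_2(D_e)=0$. Let $a_1,a_2$ be a basis of $H^1(M,\Z)$, with dual basis $t_1,t_2$ of
$H^1(\T,\Z)$. By the index theorem for families, $\mathrm{ch}(D_e)$ is the fiber integral of
$\exp(\ell+\sum\tilde a_jt_j)\,\hat A$. Here $\ell$ is the extension of $e+c_1/2$, and
$\hat A=1-p_1/24+\cdots$ refers to the vertical tangent bundle. As
$H^4(S^3\times\T)=H^3(S^3)\otimes H^1(\T)$, we find
\[
\int_{M_\si}\tilde a\,\Big(\frac{\ell^3}6-\frac{\ell\,p_1}{24}\Big)=0
\qquad\text{for all }a\in H^1(M)\,.
\]
By \eqref{axi} and Lemma~\ref{extend}(c), we have $\tilde a\ell=\nu\,\tilde a\tilde\xi$ with
$\nu=e\cdot F+1$. Hence
\[
4\nu^2\int_{M_\si}\tilde a\,\tilde\xi^3=\int_{M_\si}\tilde a\,\tilde\xi\,p_1
\]
holds both for $\nu=1$ and for $\nu=2$, and both integrals vanish.
\end{proof}

\section{The Hamiltonian group}

We end by integrating the universal central extension of $\Xham(M)$. For surfaces, the
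following result is due to Janssens and Kristel \cite{JK}, and we use Neeb's recognition
theorem in the same way as they do.

\begin{Theorem}\label{universal}
Suppose that $\Pi$ is discrete. This is the case if a nonzero multiple of $[\om]$ is integral,
or if $\dim M\le4$. Then there is a 1-connected Fr\'echet Lie group $\widehat G$ and a central
extension
\[
\pi_1(\Ham(M,\om))\times\big(H_1(M,\R)/\Pi\big)\longrightarrow\widehat G
\longrightarrow\Ham(M,\om)
\]
that integrates the universal central extension of $\Xham(M)$. It is universal for central
extensions by regular abelian Lie groups modeled on complete locally convex spaces.
\end{Theorem}

\begin{proof}
Discreteness in the stated cases follows from Corollaries~\ref{bound} and~\ref{all}(a) and
Theorem~\ref{four}. Theorem~\ref{neeb} gives a central extension $\widehat G$ of
$\widetilde{\Ham}(M,\om)$ by $Z=H_1(M,\R)/\Pi$. Its connecting map
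$\pi_2(\Ham(M,\om))\to\pi_1(Z)=\Pi$ is onto, so $\widehat G$ is 1-connected.

The group $\widetilde{\Ham}(M,\om)$ is perfect \cite{Ba78}. For $k$ in the kernel of
$\widehat G\to\Ham(M,\om)$, the commutator with $k$ defines a homomorphism
$\widetilde{\Ham}(M,\om)\to Z$, which must be trivial. So this kernel is central. It is an
abelian extension of $\pi_1(\Ham(M,\om))$ by the divisible group $Z$, and hence a product.

By \cite[Thm.\ 4.13]{N02b}, a 1-connected central extension of $G$ with finite dimensional
kernel is universal, provided that the Lie algebra of $G$ is perfect, the Lie algebra extension
is universal, and $\pi_1(G)$ lies in the commutator group of $\widetilde G$. All three
conditions hold.
\end{proof}

In higher dimensions, the hypothesis on $[\om]$ cannot be dropped.

\begin{Theorem}\label{nonint}
Let $n\ge3$ and $M=\CP^1_1\times\CP^{n-2}_\la\times\Sigma$, where $\la^2$ is irrational and
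$\Sigma$ is a closed surface of positive genus. Then $\Pi$ is dense in $H_1(M,\R)\neq0$. No
nonzero class in $H^2(\Xham(M),\R)$ integrates to a central extension, by $\R$ or by a circle of
any length, of $\Ham(M,\om)$ or of any of its covering groups.
\end{Theorem}

\begin{proof}
Let $SU(2)$ act on either factor of $N=\CP^1_1\times\CP^{n-2}_\la$. By \eqref{cn}, the two
constants $c_N$ are
\[
\frac{\la^{n-2}}{6\,(n-2)!}\qquad\text{and}\qquad\frac{\la^n}{n!}\,.
\]
Their ratio is irrational. By Proposition~\ref{loops}, the group $\Pi$ contains
$c_NH_1(M,\R)_\Z$ for both values, so it is dense. Hence $\langle a,\Pi\rangle$ is dense in $\R$
for every $a\ne0$, and Theorem~\ref{neeb} applies.
\end{proof}

\end{document}
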